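# Onsager condensation is a first-order phase transition in elongated domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shape of Onsager's microcanonical mean field entropy, over the whole negative temperature range, for every sufficiently elongated convex planar domain and for a much larger class of domains. The entropy is strictly concave up to a critical energy, has a corner there, and is strictly convex afterwards. At the corner an almost uniform state coexists with a state containing a single vortex. As the elongation tends to infinity, the inverse temperature jumps by the universal factor 3. This disproves Bartolucci's conjecture that the equilibria of a convex domain of second kind form an analytic branch, while proving the conjectured concave–convex shape for elongated domains. We also prove that the entropy is strictly convex at high energy on every smooth domain of second kind.

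## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded domain. We write $G$ both for the Dirichlet Green function of $-\Delta$ and for the associated operator. In Onsager's theory [O, CLMP], the equilibrium vorticities at energy $E$ are the maximizers of
$$S(E)=\sup\Big\{-\int_\Omega\rho\log\rho\ :\ \rho\ge0,\ \int_\Omega\rho=1,\ \tfrac12\int_\Omega\rho\,G\rho=E\Big\}.$$
They solve the mean field equation
$$\rho=e^{\lambda G\rho}\Big/\int_\Omega e^{\lambda G\rho},\tag{1.1}$$
where $-\lambda$ is the inverse temperature. Let $E_0$ be the energy of the uniform density. The negative temperature range is $E>E_0$. The domain is *of second kind* if (1.1) has a solution with $\lambda=8\pi$, and *of first kind* otherwise.

### Previous results

On smooth domains of first kind, $S$ is smooth and concave [CLMP, BL]. Caglioti, Lions, Marchioro and Pulvirenti [CLMP] discovered that concavity fails on domains of second kind, and left open the actual shape of $S$. To my knowledge, the best results on this problem are the following.

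* Bartolucci and De Marchis [BD] proved that sufficiently elongated convex domains are of second kind. For thin ellipses they proved concavity of $S$ on an energy interval near $E_0$.
* Bartolucci [B] described the whole graph of $S$ under connectedness and spectral hypotheses on the set of maximizers. His Conjecture 2 (arXiv numbering) asserts that this description holds on every convex domain of second kind: the maximizers form one branch, $\lambda(E)$ is analytic on $(E_0,\infty)$, and $S$ is first strictly concave and then strictly convex.
* Bartolucci, Jevnikar, Lee and Yang [BJLY] proved that $S$ is smooth and strictly convex for all sufficiently large $E$ on convex domains of second kind. Their proof also covers strictly starshaped domains of second kind whose Robin function has a unique, nondegenerate maximum.
* Benedetto, Caglioti and Nolasco [BCN] constructed first-order transitions on nonconvex dumbbell domains, which are perturbations of disjoint unions of discs.

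### New results

Dilating $\Omega$ adds a constant to $S$ and does not change $E$ or $\lambda$. We therefore **normalize the inradius of $\Omega$ to be 1**. Put
$$A=|\Omega|,\qquad \tau=G1,\qquad \bar\tau=\frac1A\int_\Omega\tau,\qquad N=\int_\Omega(\tau-\bar\tau)^2 .$$
Our large parameter is $N$. For convex domains it is comparable to $A$, with absolute constants (Section 6).

Let $d(z)=\operatorname{dist}(z,\partial\Omega)$ and $\kappa\ge2$. Call a bounded domain *$\kappa$-admissible* if it is regular for the Dirichlet problem and
$$G(z,w)\le\frac1{2\pi}\log\Big[\kappa\Big(1+\frac{d(z)}{|z-w|}\Big)\Big].\tag{1.2}$$
Every bounded simply connected domain is 4-admissible, and every smooth bounded domain is admissible for some $\kappa$ (Section 2).

Call a maximizer *diffuse* if $\max\lambda\rho<1$, and *condensed* otherwise.

**Theorem 1.** *For each $\kappa$ there is $N_0$ with the following property. If $\Omega$ is $\kappa$-admissible and $N\ge N_0$, then there is $E_c>E_0$ such that:*

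*(a) For $E_0\le E<E_c$ the maximizer is unique and diffuse. On this interval $S$ is real analytic and $S''<0$.*

*(b) For $E>E_c$ every maximizer is condensed, and $S$ is strictly convex on $[E_c,\infty)$.*

*(c) At $E_c$ there are both a diffuse and a condensed maximizer. The numbers $\lambda_\pm=-S'(E_c\pm)$ satisfy $\lambda_->\lambda_+>8\pi$.*

The next theorem gives the sharp asymptotics. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ stays between two positive constants. Set
$$x=A^2(E-E_0),\qquad x_*=(36\pi N^2\log N)^{1/3}.$$

**Theorem 2.** *Consider any sequence of $\kappa$-admissible domains with $N\to\infty$.*

*(a) We have*
$$E_c-E_0\sim\frac{x_*}{A^2},\qquad \lambda_-\sim\frac{Ax_*}{N},\qquad \frac{\lambda_-}{\lambda_+}\to3 .$$
*Diffuse maximizers with $E\ge E_0$ satisfy $A\rho\to1$ uniformly.*

*(b) Take any condensed maximizers with $x/x_*\to t\in[1,\infty]$. If $t<\infty$, then $\lambda\sim(t-s)Ax_*/N$, where $s$ is the largest root in $(0,t)$ of $s(t-s)^2=2/27$. If $t=\infty$, then*
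$$\lambda\sim\max\Big\{8\pi,\ \Big(\frac{4\pi\log x}{E-E_0}\Big)^{1/2}\Big\}.$$

*(c) These maximizers contain exactly one vortex. More precisely, if $p$ is a maximum point of $\rho$ and $\delta^2=8/(\lambda\rho(p))$, then*
$$\delta^2\lambda\rho(p+\delta z)\to\frac{8}{(1+|z|^2)^2}\ \text{ in }C^2_{\rm loc}(\mathbb R^2),\qquad \int_{\{\lambda\rho\ge1\}}\lambda\rho\to8\pi .$$
*If $t<\infty$, then $\delta=N^{-1/6+o(1)}$.*

**Corollary 3.** *There is an absolute constant $A_0$ such that every bounded convex domain with $\text{area}/\text{inradius}^2\ge A_0$ is of second kind and satisfies the conclusions of Theorem 1. Its entropy is not differentiable, and its set of maximizers is disconnected. In particular, Conjecture 2 of [B] is false for all sufficiently thin ellipses.*

The same method removes the geometric and nondegeneracy hypotheses from the convexity theorem of [BJLY].

**Theorem 4.** *On every smooth bounded domain of second kind, $S$ is strictly convex on some half-line $[E_*,\infty)$.*

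The constant $N_0$ is not explicit. We do not claim uniqueness of maximizers, or differentiability of $S$, inside the convex range.

There are two main steps. First, a concentrated solution in a large domain cannot be stable in the canonical ensemble (Proposition 8). This gives convexity of $S$ without any uniqueness theory. Second, the excess energy is shared between a nearly uniform background and a small vortex, and we compute the cost of each part sharply. The resulting one-variable problem is the one found by Biskup, Chayes and Kotecký [BCK] for droplet formation in two-dimensional systems with short-range interactions.

## 2. Preliminaries

Constants $c,C>0$ depend only on $\kappa$ unless stated otherwise, and $\langle\cdot,\cdot\rangle$ is the $L^2(\Omega)$ pairing.

**Admissible domains.** Let $\Omega$ be simply connected, and let $w$ be the image of $\zeta$ under a Riemann map sending $0$ to $z$. Koebe's theorems give $|w-z|\le4d(z)|\zeta|/(1-|\zeta|)^2$. Hence
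$$e^{2\pi G(z,w)}=1/|\zeta|\le2+4d(z)/|z-w|,$$
and (1.2) holds with $\kappa=4$.

If $\Omega$ has inradius 1 and exterior tangent discs of radius $r_0$, comparison with the Green function of the exterior of a disc gives (1.2) with $\kappa=2(1+1/r_0)$. This covers smooth domains.

**Lemma 5.** *Let $u=GV$ with $0\le V\le M$, and let $p$ be a maximum point of $u$. Then $u(p)\le\frac12\kappa^4Md(p)^2$.*

*Proof.* Put $R=\kappa^2d(p)$ and $\Gamma(w)=\log(R/|w-p|)-2\pi G(p,w)$. This function is harmonic in $\Omega$, and $\Gamma(p)\ge\log\kappa$ by (1.2). Also $\Gamma\le2\log\kappa$ on $\partial\Omega$ and $\Gamma\le0$ on $\Omega\cap\partial B_R(p)$. Thus
$$u+\frac{u(p)}{2\log\kappa}\Gamma-\frac M4\big(R^2-|w-p|^2\big)$$
is subharmonic in $\Omega\cap B_R(p)$ and at most $u(p)$ on its boundary. Evaluating at $p$ gives $u(p)/2\le MR^2/4$. ∎

In particular $\tau\le T:=\kappa^4/2$. So $G$ has norm at most $T$ on $L^1$, $L^2$ and $L^\infty$, and
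$$N\le T^2A.\tag{2.1}$$

**Rescaled problem.** Write $\rho=f/A$ and $g=f-1$. From now on a *density* is a function $f\ge0$ with $\int f=A$. Define
$$h(f)=f\log f-f+1,\qquad H(f)=\int h(f),$$
$$X(f)=\tfrac12\langle f,Gf\rangle-\tfrac12\langle1,G1\rangle=\langle\tau-\bar\tau,g\rangle+\tfrac12\langle g,Gg\rangle ,$$
and let $I(x)=\inf\{H(f):X(f)=x\}$ for $x\ge0$. Then
$$S(E)=\log A-I(x)/A,\qquad x=A^2(E-E_0).\tag{2.2}$$

The next lemma is essentially in [CLMP]. We include a proof because our domains need not be smooth.

**Lemma 6.** *The infimum $I(x)$ is attained, is continuous in $x$, and equals $\min\{H(f):X(f)\ge x\}$. Every minimizer at $x>0$ satisfies, for some $b>0$,*
$$f=Ae^{bGf}\Big/\int e^{bGf}.\tag{2.3}$$

*Proof.* Young's inequality $\alpha\beta\le h(\alpha)+e^\beta$ gives
$$\|Gf\|_\infty\le H(f)+C_\Omega.\tag{2.4}$$
Apply the same inequality with $\alpha=f(z)f(w)$ and $\beta=G(z,w)$. It bounds the contribution of $\{|z-w|<\eta\}$ to $\langle f,Gf\rangle$ by
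$$2\Big(\int f\log^+f\Big)\sup_z\int_{B_\eta(z)}f+o(1)\qquad(\eta\to0).$$
By uniform integrability, this tends to zero uniformly on each sublevel set of $H$. So $X$ is weakly sequentially continuous on these sets, which are weakly compact in $L^1$.

Densities supported in small discs make $X$ arbitrarily large. Hence $\min\{H:X\ge x\}$ is attained and is lower semicontinuous in $x$. A minimizer has $X=x$, because otherwise moving it towards the constant $1$ would decrease $H$.

Let $f$ be a minimizer at $x>0$ and put $\psi=Gf$. Then
$$\langle\psi,g\rangle=x+\tfrac12\langle g,Gg\rangle>0.\tag{2.5}$$
Since $f\in L\log L$, we have $\psi\in W^{2,1}_{\rm loc}$. So $f=-\Delta\psi$ vanishes almost everywhere on each level set of $\psi$. Therefore
$$\langle\psi,1\rangle<\langle\psi,f\rangle<A\operatorname{ess\,sup}\psi.$$
Choose $b>0$ so that $\tilde f=Ae^{b\psi}/\int e^{b\psi}$ satisfies $\langle\psi,\tilde f\rangle=\langle\psi,f\rangle$. Convexity of $X$ gives $X(\tilde f)\ge x$. Thus $0\ge H(f)-H(\tilde f)=\int f\log(f/\tilde f)$, which forces $f=\tilde f$.

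In particular $f$ is bounded above and bounded away from zero. The competitors $f+\eta g$ and (2.5) give upper semicontinuity of $I$ at $x>0$. At $x=0$, use $1+\eta(\tau-\bar\tau)$. ∎

To a minimizer at $x>0$ we attach
$$u=bGf,\qquad \varepsilon=b\inf f,\qquad V=bf=\lambda\rho,\qquad\lambda=Ab=\int V .$$
Then $-\Delta u=V=\varepsilon e^u$ in $\Omega$ and $u=0$ on $\partial\Omega$. By (2.3) and (2.5),
$$\int g\log f=b\big(x+\tfrac12\langle g,Gg\rangle\big).\tag{2.6}$$

Call a solution of this Dirichlet problem *stable* if
$$\int|\nabla\varphi|^2\ge\int V\varphi^2-\frac1\lambda\Big(\int V\varphi\Big)^2\tag{2.7}$$
for all Lipschitz $\varphi$ with compact support in $\Omega$. The right side does not change when a constant is added to $\varphi$.

**Lemma 7.** *If some minimizer at $x>0$, with multiplier $b$, is unstable, then*
$$I(x')<I(x)+b(x'-x)\quad\text{for all }x'\ne x\text{ near }x.\tag{2.8}$$
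*If this happens at every point of an open interval, then $I$ is strictly concave on its closure.*

*Proof.* Let $\varphi$ violate (2.7), and put $k=V(\varphi-\lambda^{-1}\int V\varphi)$. Then $\int k=0$ and
$$\int k^2/V=\langle k,\varphi\rangle>\int|\nabla\varphi|^2 .$$
Since $\langle k,\varphi\rangle^2\le\langle k,Gk\rangle\int|\nabla\varphi|^2$, it follows that $\int k^2/V<\langle k,Gk\rangle$. By (2.5), after adding a small multiple of $g$ to $k$ we may also assume $\langle Gf,k\rangle\ne0$. Then $\eta\mapsto X(f+\eta k)$ is a local diffeomorphism at $0$, and
$$(H-bX)(f+\eta k)=(H-bX)(f)+\frac{b\eta^2}2\Big(\int\frac{k^2}V-\langle k,Gk\rangle\Big)+O(\eta^3).$$
This proves (2.8).

If (2.8) holds throughout an interval, then $I$ minus an affine function has no local minimum there. Hence $I$ lies strictly above each of its chords. ∎

## 3. Stable solutions cannot concentrate in a large domain

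This section is scale invariant, and the inradius is not normalized.

**Proposition 8.** *Let $\Omega_n$ be $\kappa$-admissible. Let $u_n\in C(\overline\Omega_n)$ vanish on $\partial\Omega_n$ and solve $-\Delta u_n=V_n=\varepsilon_ne^{u_n}$, with $\varepsilon_n>0$ and $\max u_n=u_n(p_n)\to\infty$. Put*
$$\lambda_n=\int V_n,\qquad\delta_n^2=8/V_n(p_n),\qquad d_n=d(p_n),\qquad\theta_n=\delta_n/d_n .$$

*(a) We have $\theta_n\to0$. Along a subsequence, $\delta_n^2V_n(p_n+\delta_nz)$ converges in $C^2_{\rm loc}(\mathbb R^2)$ to a positive function $W$. If $\int W<\infty$, then $W=8(1+|z|^2)^{-2}$ and $\int W=8\pi$.*

*(b) If all $u_n$ are stable, then*
$$\lambda_n\to8\pi,\qquad\lambda_n\le8\pi+o(\theta_n^2),\qquad \sup_n|\Omega_n|/d_n^2<\infty .$$

*Proof.* We drop the index $n$. Constants in this proof may depend on the sequence.

(a) Lemma 5 gives $u(p)\le4\kappa^4\theta^{-2}$, so $\theta\to0$. On $B_{1/\theta}$, the function $u(p)-u(p+\delta z)$ is nonnegative, vanishes at $0$, and has Laplacian between $0$ and $8$. Harnack's inequality and elliptic estimates give a limit $W$ with $-\Delta\log W=W$ and $W\le W(0)=8$. The last assertion is the Chen–Li classification of entire solutions with finite mass [CL].

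(b) It suffices to prove the conclusions along a subsequence of any given subsequence.

*Step 1: one bubble carries all the mass.* Assume $\lambda\to\lambda_\infty\in(0,\infty]$, so that $\int W\le\lambda_\infty$. Rescaling (2.7) gives
$$\int|\nabla\varphi|^2\ge\int W\varphi^2-\lambda_\infty^{-1}\Big(\int W\varphi\Big)^2$$
for all compactly supported Lipschitz $\varphi$ on $\mathbb R^2$. Take logarithmic cutoffs $\varphi_j\uparrow1$ with $\int|\nabla\varphi_j|^2\to0$. They rule out $\lambda_\infty=\infty$. Hence $\int W=8\pi$ by (a), and the cutoffs give $8\pi\le64\pi^2/\lambda_\infty$. Therefore $\lambda_\infty=8\pi$.

*Step 2: bounds away from the bubble.* Translate and dilate so that $p=0$ and $d(p)=1$. Then $\delta=\theta$ and $\varepsilon\le\lambda/\pi\le C$. For $|z|<1$, (1.2) gives
$$G(z,w)\le\tfrac1{2\pi}\log^+\frac1{|z-w|}+C.$$
We use the argument of Brezis and Merle [BM]. Take compact annuli $\mathcal A''\subset\mathcal A'\subset\mathcal A$ in $B_1\setminus\{0\}$, each in the interior of the next. By Step 1, $\int_{\mathcal A}V\to0$. On $\mathcal A'$ we have $u\le C+G(V1_{\mathcal A})$, so Jensen's inequality gives $\int_{\mathcal A'}e^{2u}\le C$. Thus $V$ is bounded in $L^2(\mathcal A')$, and Green's formula bounds $u$ on $\mathcal A''$. By elliptic estimates, $u$ is bounded in $C^2_{\rm loc}(B_1\setminus\{0\})$.

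*Step 3: expansion of the bubble.* We use Liouville's classical representation. The function $\sigma=u_{zz}-\frac12u_z^2$ is holomorphic. It is uniformly bounded on $B_{1/2}$, by Step 2 and the maximum principle. Let $\alpha,\beta$ be the holomorphic solutions of $Y''+\frac12\sigma Y=0$ with
$$\alpha(0)=\beta'(0)=1,\qquad \alpha'(0)=\beta(0)=0.$$
The real function $v=(8/V)^{1/2}$ satisfies $v_{zz}+\frac12\sigma v=0$ and the conjugate equation. So it is a Hermitian form in $(\alpha,\beta)$ with constant coefficients. Since $v(0)=\delta$, $v_z(0)=0$ and $v_{z\bar z}(0)=1/\delta$, we obtain
$$V=\frac{8\delta^2}{(\delta^2|\alpha|^2+|\beta|^2)^2}.$$
Uniformly in $n$,
$$|\alpha|^2=1-\tfrac12\operatorname{Re}(\sigma(0)z^2)+O(|z|^3),\qquad|\beta|^2=|z|^2\Big(1-\tfrac16\operatorname{Re}(\sigma(0)z^2)+O(|z|^3)\Big).$$
Put $V_0=8\delta^2/(\delta^2+|z|^2)^2$. On a small fixed disc $B$ centred at $0$ we have $V\asymp V_0$. The quadratic terms above have mean zero on circles. So for $k=1,\frac32,2$, the mean of $V^k$ on $\{|z|=r\}\subset B$ is $V_0^k(1+O(r^3))$. Integrating in $r$ gives
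$$\int_BV=8\pi+O(\delta^2),\quad\int_BV^{3/2}=\frac{8\sqrt2\,\pi}\delta+O(\delta^2),\quad\int_BV^2=\frac{64\pi}{3\delta^2}+O(\delta).\tag{3.1}$$
On $\partial B$ we have $V\asymp\delta^2$ and $u\le C$. Hence
$$\varepsilon\ge c\delta^2.\tag{3.2}$$

*Step 4: the test function.* Put $\ell=\max_{\partial B}\sqrt V=O(\delta)$ and $\omega=\{z\in B:V>\ell^2\}$. Let $\varphi=(\sqrt V-\ell)1_\omega$. Testing the equation with $(V-\ell^2)1_\omega$ gives
$$\int|\nabla\varphi|^2=\frac14\int_\omega V|\nabla u|^2=\frac14\int_\omega V(V-\ell^2)\le\frac14\int_BV^2 .$$
For each fixed $R$, the set $\omega$ eventually contains $B_{R\delta}$. So $\int_{\Omega\setminus\omega}V\to0$ by Step 1. Consequently
$$\int V(\varphi+\ell)^2\ge\int_BV^2,\qquad\int V(\varphi+\ell)\le\int_BV^{3/2}+o(\delta).$$
Stability now yields
$$\frac34\lambda\int_BV^2\le\Big(\int_BV^{3/2}+o(\delta)\Big)^2.$$
By (3.1) this says $16\pi\lambda\le128\pi^2+o(\delta^2)$, that is, $\lambda\le8\pi+o(\delta^2)$.

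Finally, $V\ge\varepsilon$ everywhere. So (3.1) and (3.2) give
$$\lambda\ge8\pi-C\delta^2+c\delta^2(|\Omega|-\pi).$$
The two bounds on $\lambda$ show that $|\Omega|$ is bounded. ∎

## 4. The concave–convex shape

We return to $\kappa$-admissible domains of inradius 1.

**Lemma 9 (the diffuse branch).** *There is $b_0=b_0(\kappa)\in(0,\frac12)$ such that, for $|b|\le b_0$, equation (2.3) has exactly one solution $f_b$ with $0\le f_b\le2$. The map $b\mapsto X(f_b)$ is an analytic diffeomorphism of $[0,b_0]$ onto an interval $[0,x_0]$ with $x_0\ge cN$. The analytic function $J$ defined by $J(X(f_b))=H(f_b)$ satisfies*
$$J''>0,\qquad J'(x)=b=\frac xN\big(1+O(x/N)\big),\qquad J(x)=\frac{x^2}{2N}\big(1+O(x/N)\big).$$

*Proof.* Since $\|G\|\le T$, for small $|b|$ the right side of (2.3) is a contraction of $\{0\le f\le2\}\subset L^\infty$. Its fixed point is analytic in $b$ by the implicit function theorem, and $\|f_b-1\|_\infty\le C|b|$.

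Put $\psi=Gf_b$ and $[v]=\min_{a\in\mathbb R}\|v-a\|_2$, so that $[\tau]^2=N$. As $f_b$ is a $C|b|$-Lipschitz function of $\psi$,
$$\|f_b-1\|_2=[f_b]\le C|b|[\psi].$$
Since $\psi=\tau+G(f_b-1)$, it follows that $[\psi]^2=N(1+O(b))$.

Define $Pv=f_b(v-A^{-1}\langle f_b,v\rangle)$. This is a nonnegative symmetric operator on $L^2$ of norm at most 2, and $\langle v,Pv\rangle=(1+O(b))[v]^2$. The derivative $k=\partial_bf_b$ satisfies $k=P(\psi+bGk)$. Hence
$$\frac{d}{db}X(f_b)=\langle\psi,k\rangle=\big\langle P^{1/2}\psi,(1-bP^{1/2}GP^{1/2})^{-1}P^{1/2}\psi\big\rangle=N(1+O(b)).$$
Also $\frac d{db}H(f_b)=\langle\log f_b,k\rangle=b\langle\psi,k\rangle$. All assertions follow after decreasing $b_0$. ∎

Clearly $I\le J$ on $[0,x_0]$.

**Lemma 10 (adding a vortex).** *For $x_1\in[0,x_0]$, $y\ge0$ and $2\pi\le m\le A$,*
$$I(x_1+y)\le J(x_1)+m\log m+\frac{8\pi y}m+Cm .$$

*Proof.* Choose $b$ with $X(f_b)=x_1$. Let $\nu$ be the uniform probability density on a disc of radius $r\le1$ concentric with an inscribed unit disc. Comparison with the Green function of the unit disc gives $\langle\nu,G\nu\rangle\ge\frac1{2\pi}\log\frac1r$. For $f=(1-m/A)f_b+m\nu$ we get
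$$X(f)\ge x_1-2Tm+\frac{m^2}{4\pi}\log\frac1r.$$
Next apply $(\alpha+\beta)\log(\alpha+\beta)\le\alpha\log\alpha+\beta\log(\alpha+\beta)+\beta$ to the two summands of $f$. On the support of $\nu$ we have $f\le2m\nu$, so
$$H(f)\le J(x_1)+m\log(m/r^2)+m.$$
Choose $\log(1/r)=4\pi(y+2Tm)/m^2$ and use Lemma 6. ∎

**Lemma 11 (dichotomy).** *For large $N$, every diffuse minimizer at $x>0$ equals $f_b$ for some $b\in(0,b_0]$, and every condensed minimizer is unstable. As $N\to\infty$, uniformly in $x$, diffuse minimizers satisfy $\|f-1\|_\infty\to0$, while condensed ones satisfy $\max u\to\infty$ and $\max V\to\infty$.*

*Proof.* For $x\le N^{2/3}$ use $I\le J$. For $x\ge N^{2/3}$ use Lemma 10 with $x_1=0$ and $m=N^{1/3}$, which is allowed by (2.1). Together these give
$$I(x)/x\le CN^{-1/3}\log N\qquad\text{for all }x>0.$$

The functions $(\xi-1)\log\xi$ and $h(\xi)$ both vanish at $\xi=1$, together with their first derivatives. Their second derivatives are $\xi^{-1}+\xi^{-2}$ and $\xi^{-1}$. Since $\inf f\le1$, we get $g\log f\le2h(f)/\inf f$. Now (2.6) gives
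$$\varepsilon\le2I(x)/x\le CN^{-1/3}\log N.$$

If $\max V<1$, then $u\le T$. Hence $V\le e^T\varepsilon$ and $u\le C\varepsilon$. It follows that $f=1+O(\varepsilon)$ and $b\le2\varepsilon$, so $f=f_b$.

If $\max V\ge1$, then $T\max V\ge\max u\ge\log(1/\varepsilon)\to\infty$. Since $|\Omega|/d(p)^2\ge A\ge N/T^2$, Proposition 8(b) excludes a sequence of stable condensed minimizers with $N\to\infty$. ∎

Define
$$b_*=x_*/N,\qquad H_*=x_*^2/N,\qquad F_t(s)=\tfrac12(t-s)^2+\sqrt{8s/27}\quad(s\ge0).$$
The definition of $x_*$ gives
$$b_*H_*=36\pi\log N,\qquad 2\sqrt{8\pi sx_*\cdot\tfrac13\log N}=\sqrt{8s/27}\;H_* .\tag{4.1}$$
We claim that if $N\to\infty$ and $x/x_*\to t\in(0,\infty)$, then
$$\limsup I(x)/H_*\le\min_{s\ge0}F_t(s).\tag{4.2}$$
The minimum is attained in $[0,t)$. For $s=0$ use $I\le J$. For $0<s<t$ use Lemma 10 with $y=sx_*$, $x_1=x-y$ and $m=(24\pi y/\log N)^{1/2}$. Since $\log m\sim\frac13\log N$, (4.1) gives the claim.

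**Proposition 12.** *For large $N$ there is $x_c\in[0,2x_*)$ with the following properties.*

* *$I=J$ on $[0,x_c]$, and $I$ is strictly concave on $[x_c,\infty)$.*
* *For $x<x_c$ the minimizer is unique and diffuse. For $x>x_c$ all minimizers are condensed.*
* *Every minimizer at every $x>0$ has $b\le3b_*$.*

*Proof.* The set $\mathcal D=\{x\in[0,x_0]:I(x)=J(x)\}$ is closed and contains $0$. By Lemma 11, all minimizers at $x\notin\mathcal D$ are condensed and unstable. By Lemma 7, $I$ is strictly concave on the closure of each component of $[0,\infty)\setminus\mathcal D$.

On a bounded component, $I$ would lie above the chord joining the endpoint values, and $J$ would lie below it. This contradicts $I\le J$. Hence $\mathcal D=[0,x_c]$ for some $x_c$. Since $F_2(1)<F_2(0)$, (4.2) gives $I(2x_*)<J(2x_*)$ for large $N$. So $x_c<2x_*<x_0$.

For $0<x<x_c$, inequality (2.8) is incompatible with the convexity of $I=J$. So no minimizer there is condensed, and uniqueness follows from Lemmas 9 and 11.

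It remains to show $b\le J'(x_c)$, since $J'(x_c)\le3b_*$. This is clear for diffuse minimizers. For a condensed minimizer at $x_c$, it follows from (2.8) with $x'<x_c$. For $x>x_c$, (2.8) and concavity give $b\le I'(x_c+)$. Finally $I'(x_c+)\le J'(x_c)$, because $I\le J$ with equality at $x_c$. ∎

## 5. Sharp asymptotics and the corner

Consider minimizers along a sequence with $N\to\infty$ and $x/x_*\to t\in(0,\infty]$. Constants may now depend on $t$, and we pass to subsequences freely. Set
$$\mu=\mu(x)=\min\Big\{A,\Big(\frac{16\pi x}{\log x}\Big)^{1/2}\Big\},\qquad L=\log\mu,\qquad\Theta=\frac x\mu,\qquad K=\frac{\mu}{L^2}.$$
Then $\mu\to\infty$, and
$$\mu L\le(8\pi+o(1))\Theta,\qquad\text{with }\mu L\sim8\pi\Theta\text{ when }\mu<A.\tag{5.1}$$
Lemma 10 gives
$$I(x)\le\mu L+8\pi\Theta+o(\Theta)\le C\Theta.\tag{5.2}$$
If $t<\infty$, then $\mu<A$, $\mu\asymp1/b_*$, $L\sim\frac13\log N$ and $\Theta\asymp H_*$.

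### 5.1 Separating the vortex from the background

Split $\Omega$ into
$$\Omega_1=\{f\le1+1/L\},\qquad\Omega_2=\{1+1/L<f\le K\},\qquad\Omega_3=\{f>K\}.$$
Put
$$g_i=g1_{\Omega_i},\qquad H_i=\int_{\Omega_i}h(f),\qquad m=\int g_3,\qquad y=\tfrac12\langle g_3,Gg_3\rangle.$$
If $m=0$, we read $y/m$ as $0$.

**Lemma 13.** *We have $m\le C\mu$, and*
$$\tfrac12\langle g,Gg\rangle=y+o(x),\qquad|x-y|\le\sqrt{(2+o(1))NH_1}+o(x),\tag{5.3}$$
$$H_3\ge(1-o(1))mL,\qquad H_3\ge mL+\frac{8\pi y}m-o(\Theta).\tag{5.4}$$

*Proof.* Since $h''(\xi)=1/\xi$, we have $\|g_1\|_2^2\le2(1+1/L)H_1$. On $\Omega_2\cup\Omega_3$ we have $h(f)\ge cg/L$, so $\|g_2+g_3\|_1\le CL\Theta$ by (5.2). Also $\|Gg_1\|_\infty$ and $\|Gg_2\|_\infty$ are at most $TK$. Hence
$$\langle g,Gg\rangle-2y=\langle g_1,Gg_1\rangle+2\langle g_2+g_3,Gg_1\rangle+\langle g_2+2g_3,Gg_2\rangle=O(KL\Theta)=O(x/L).$$
Moreover $\langle\tau-\bar\tau,g_2+g_3\rangle=O(L\Theta)=o(x)$, and $|\langle\tau-\bar\tau,g_1\rangle|\le\sqrt N\|g_1\|_2$. This proves (5.3).

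Now assume $m>0$. We have
$$H_3\ge\int g_3\log g_3-m\ge m\big(\log(K-1)-1\big)=(1-o(1))mL.$$
If $\mu<A$, this and (5.1)–(5.2) give $m\le C\mu$. If $\mu=A$, then $m\le\mu$ trivially. Thus $|\Omega_3|\le m/(K-1)\le CL^2$.

The symmetric decreasing rearrangement $g_3^*$ is therefore supported in a disc of radius $CL$. By (1.2), the bound $d\le1$, and Riesz's rearrangement inequality,
$$\frac{8\pi y}m\le\frac2m\iint g_3^*(z)g_3^*(w)\log\frac{CL}{|z-w|}\,dz\,dw.$$
The sharp logarithmic Hardy–Littlewood–Sobolev inequality [CaL] states that, for bounded compactly supported $\nu\ge0$ of mass $m$,
$$\frac2m\iint\nu(z)\nu(w)\log\frac1{|z-w|}\,dz\,dw\le\int\nu\log\frac\nu m+m(1+\log\pi).$$
Applying it to $g_3^*$ gives
$$H_3\ge m\log m+\frac{8\pi y}m-Cm\log L.$$
Finally, $m\log m\ge m\log K-K=mL-2m\log L-K$. The errors satisfy $m\log L+K\le C\mu\log L=o(\Theta)$ by (5.1). This proves (5.4). ∎

We record a consequence of Proposition 8(a). Suppose that the minimizers are condensed and $bK\to0$. Since $\max V\to\infty$, for each fixed $R$ we eventually have
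$$B_{R\delta}(p)\subset\{V\ge1\}\subset\Omega_3.$$
Also $\int_{\Omega_3}V\sim bm$, because $K\to\infty$. Therefore
$$0<\int W\le\liminf\int_{\{V\ge1\}}V,\qquad\int_{\{V\ge1\}}V\le(1+o(1))\,bm.\tag{5.5}$$

### 5.2 The case $t<\infty$

By (5.2) and (5.3), we may assume $y/x_*\to s\in[0,\infty)$. Lemma 13, the inequality $mL+8\pi y/m\ge2\sqrt{8\pi yL}$, and (4.1) give
$$\liminf H_1/H_*\ge\tfrac12(t-s)^2,\qquad\liminf H_3/H_*\ge\sqrt{8s/27}.$$
Comparison with (4.2) shows that **$s$ minimizes $F_t$**, and that both bounds are asymptotic equalities.

If $s>0$, then $F_t'(s)=0$, which means $t-s=\sqrt{2/(27s)}$. So $\sqrt{8s/27}=2s(t-s)$, and this also holds if $s=0$. We obtain
$$\frac{H_1}{H_*}\to\frac{(t-s)^2}2,\qquad\frac{H_2}{H_*}\to0,\qquad\frac{H_3}{H_*}\to2s(t-s).\tag{5.6}$$
If $s>0$, asymptotic equality in the arithmetic–geometric mean inequality also gives
$$mL\sim s(t-s)H_*.\tag{5.7}$$

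*The multiplier.* We first show $\inf f\to1$. Since $\int u=b\langle\tau,f\rangle\le bTA$, we have $f\le e^{2bT}\inf f$ on at least half of $\Omega$. Here $b\le3b_*\to0$. If $\inf f\le1-c$ along a subsequence, then $H(f)\ge c'A$. This contradicts $H(f)=O(H_*)=o(A)$.

Thus $f\to1$ uniformly on $\Omega_1$, and $g\log f=(2+o(1))h(f)$ there. On $\Omega_2$ we have $0\le g\log f\le2h(f)$. On $\Omega_3$ we have $g\log f=(1+o(1))h(f)$. Inserting these facts, (5.3) and (5.6) into (2.6) gives
$$bx_*(t+s+o(1))=H_*\big((t-s)^2+2s(t-s)+o(1)\big).$$
Hence
$$b/b_*\to t-s.\tag{5.8}$$
If $s>0$, then (5.7), (5.8) and (4.1) give
$$bm\to108\pi\,s(t-s)^2=8\pi.\tag{5.9}$$

*The two phases.* For diffuse minimizers $\Omega_3$ is empty, so $s=0$. For condensed minimizers, $bK\le3b_*K\to0$, so (5.5) gives $m\ge c/b_*$. Then (5.4) gives $H_3\ge cL/b_*\ge c'H_*$, and so $s>0$ by (5.6).

*The minimizers of $F_t$.* For $s>0$,
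$$F_t(s)-F_t(0)=s\Big(\frac s2+\sqrt{\frac8{27s}}-t\Big).$$
The function $s/2+\sqrt{8/(27s)}$ has minimum value 1, attained only at $s=2/3$. So the set of minimizers of $F_t$ is $\{0\}$ for $t<1$ and $\{0,\frac23\}$ for $t=1$. For $t>1$ it does not contain $0$. By the sign of $F_t'$, a positive minimizer is the larger root in $(0,t)$ of $s(t-s)^2=2/27$.

It follows that, for large $N$, minimizers at $tx_*$ are diffuse if $t<1$ and condensed if $t>1$. By Proposition 12,
$$x_c\sim x_*.\tag{5.10}$$

### 5.3 The case $t=\infty$

Here $N=o(x\mu)$. If $\mu=A$, this follows from (2.1). If $\mu<A$, it follows because $x\mu\asymp x^{3/2}/\sqrt{\log x}$, while $x_*^{3/2}/\sqrt{\log x_*}\asymp N$. Thus $NH_1\le CN\Theta=o(x^2)$, and (5.3) gives $y\sim x$.

Put $\zeta=m/\mu\le C$ and $a=\mu L/(8\pi\Theta)$. Comparing (5.4) with (5.2) gives $a\zeta+1/\zeta\le a+1+o(1)$, that is,
$$(1-\zeta)(1/\zeta-a)\le o(1).$$
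By (5.1), either $a\to1$, or else $\mu=A$, in which case $\zeta\le1$ and $a\le1+o(1)$. In both cases $(1-\zeta)^2/\zeta\to0$. Therefore
$$m\sim\mu,\qquad I(x)=\mu L+8\pi x/\mu+o(\Theta).\tag{5.11}$$

Fix a small $\eta>0$, and put $x'=(1\pm\eta)x$ and $\mu'=\mu(x')=(1+O(\eta))\mu$. By (2.8), $b$ is a supergradient at $x$ of the concave function $I|_{[x_c,\infty)}$. Apply (5.11) at $x'$, and Lemma 10 at $x$ with mass $\mu'$. This gives
$$b(x'-x)\ge I(x')-I(x)\ge8\pi(x'-x)/\mu'-o(\Theta).$$
Using both signs and then letting $\eta\to0$, we obtain
$$b\mu\to8\pi,\qquad bm\to8\pi,\qquad bK\to0.\tag{5.12}$$

### 5.4 Proof of Theorems 1 and 2

Put $E_c=E_0+x_c/A^2$. Theorem 1(a) and (b) follow from (2.2), Lemma 9, Proposition 12 and (5.10).

There is a diffuse minimizer at $x_c$, with multiplier $I'(x_c-)=J'(x_c)\sim b_*$. To find a condensed one, fix the domain and take minimizers $f_k$ at points $x_k\downarrow x_c$. By concavity, their multipliers tend to $I'(x_c+)$. By (2.4) and (2.3), the $f_k$ are uniformly bounded. Interior estimates and the bound $0\le Gf_k\le C_\Omega\tau$ show that a subsequence of $Gf_k$, and hence of $f_k$, converges uniformly. The limit is a minimizer at $x_c$ with multiplier $I'(x_c+)$. It satisfies $\max V\ge1$, so it is condensed.

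Now let $N\to\infty$ and apply Section 5.2 to these condensed minimizers. We have $t=1$ and $s=2/3$, so (5.8) gives $I'(x_c+)\sim b_*/3$. By (2.2), $\lambda_\pm=AI'(x_c\pm)$, and $Ab_*\to\infty$ by (2.1). Together with Lemma 11, this proves Theorem 2(a). Since the sequence of domains was arbitrary, Theorem 1(c) holds for all large $N$.

Theorem 2(b) follows from (5.8) and (5.12), since $\lambda=Ab$.

For Theorem 2(c), we have $bK\to0$ and $bm\to8\pi$ in both cases, by (5.9) and (5.12). So (5.5) gives $\int W\le8\pi$. Proposition 8(a) then identifies $W$, and (5.5) gives $\int_{\{V\ge1\}}V\to8\pi$.

In particular, as $R\to\infty$, the disc $B_{R\delta}(p)$ carries asymptotically all of the mass of $f$ in $\Omega_3$. On that disc $f$ is comparable to $\max f$. Hence $H_3\sim m\log\max f$. If $t<\infty$, then (5.6) and (5.7) give $H_3\sim2mL$, so $\max f=N^{2/3+o(1)}$. Thus $\delta^2=8/(b\max f)=N^{-1/3+o(1)}$. ∎

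## 6. Convex domains: proof of Corollary 3

Let $\Omega$ be convex with inradius 1 and $B_1(0)\subset\Omega$. It is 4-admissible. We show that $N\ge cA$ with an absolute constant $c$.

On $\frac12\Omega$, which has area $A/4$, we have $d\ge\frac12$. Hence $\tau\ge d^2/4\ge\frac1{16}$ there.

Next let $\xi$ be the distance from a supporting line. Comparing $\tau$ with $(T+\frac12)\xi-\frac12\xi^2$ on $\Omega\cap\{\xi<1\}$ gives $\tau\le(T+1)d$. So $\tau\le\frac1{32}$ on $\{d<\eta\}$, where $\eta=1/(32(T+1))$.

The sets $\{d>r\}$ are convex, and they contain $\frac12\Omega$ for $r<\frac12$. Perimeter is monotone under inclusion of convex sets. The coarea formula therefore gives
$$A\le|\partial\Omega|,\qquad |\{d<\eta\}|\ge\eta|\partial\Omega|/2\ge\eta A/2.$$
Thus $\tau\ge\frac1{16}$ and $\tau\le\frac1{32}$ each hold on a fixed fraction of $\Omega$. This proves $N\ge cA$.

So Theorem 1 applies when $A$ is large. The diffuse branch solves (1.1) for every $\lambda\in[0,\lambda_-]$, and $\lambda_->8\pi$. Hence $\Omega$ is of second kind.

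On the set of maximizing pairs $(\lambda,\rho)\in\mathbb R\times C(\overline\Omega)$, the continuous function $\max\lambda\rho$ takes values below and above 1. It omits the value 1, by Lemma 11 and because $\lambda\le0$ for $E\le E_0$. So this set is disconnected. ∎

**Example.** For a rectangle of aspect ratio $\ell\to\infty$, we have $A=4\ell$ and $N\sim4\ell/45$. Therefore
$$E_0\sim\frac1{24\,\ell},\qquad E_c-E_0\sim\Big(\frac{\pi\log\ell}{14400}\Big)^{1/3}\ell^{-4/3}.$$
In particular $E_c/E_0\to1$: the entropy becomes convex almost as soon as the temperature becomes negative.

## 7. Proof of Theorem 4

Let $\Omega$ be a smooth bounded domain of second kind. Put $R(z,q)=G(z,q)+\frac1{2\pi}\log|z-q|$, and let $\gamma(q)=R(q,q)$ be the Robin function. At a critical point $q$ of $\gamma$, define
$$D(q)=\lim_{r\to0}\int_{\Omega\setminus B_r(q)}\frac{e^{8\pi(R(z,q)-\gamma(q))}-1}{|z-q|^4}\,dz-\int_{\mathbb R^2\setminus\Omega}\frac{dz}{|z-q|^4}.$$
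We use three published facts.

1. As $E\to\infty$, entropy maximizers converge weakly, along subsequences, to the Dirac mass at a maximum point of $\gamma$ ([CLMP]; see (MVP2) in [BJLY]).
2. The domain is of second kind if and only if $D>0$ at some maximum point of $\gamma$. A critical point with $D\le0$ is necessarily the unique maximum point ([CCL]; [BL, Theorem 1.1 and its corollaries]). Hence, on a domain of second kind, $D>0$ at every maximum point.
3. Suppose solutions $\rho_n$ of (1.1), with $\lambda_n\to8\pi$, converge weakly to the Dirac mass at $q\in\Omega$. Then $\lambda_n-8\pi=c_0(D(q)+o(1))/\max\rho_n$ for some $c_0>0$ ([CCL]; see [BJLY, Remark 3.2]).

By Lemma 7 and (2.2), it suffices to show that all minimizers at large $x$ are unstable. Suppose instead that there are stable minimizers $f_n$ at $x_n\to\infty$. Since $f_n\le e^{\max u_n}$, we have $\max u_n\to\infty$. Proposition 8 gives $\lambda_n\to8\pi$ and $\lambda_n\le8\pi+o(\theta_n^2)$.

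By fact 1, a subsequence of $\rho_n$ concentrates at a maximum point $q$ of $\gamma$. The bubble at $p_n$ carries asymptotically all the mass, so $p_n\to q$ and $\theta_n\asymp\delta_n$. Also $\max\rho_n=8/(\lambda_n\delta_n^2)$. Facts 2 and 3 now give $\lambda_n\ge8\pi+c\,\theta_n^2$ for some $c>0$, a contradiction. ∎
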